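# THE EXTENSION THEOREM FOR $p$-PLURISUBHARMONIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson proved that $p$-plurisubharmonicity survives restriction to minimal $p$-dimensional submanifolds and to totally geodesic submanifolds of larger dimension. They asked which functions arise as restrictions. We prove a converse to their theorem. From an affine subspace of $\mathbf R^n$ every $p$-plurisubharmonic function extends locally, by an explicit Poisson integral. In an arbitrary riemannian manifold every continuous, strictly $p$-plurisubharmonic function extends, a result which covers all calibrated submanifolds. On a curved minimal submanifold of $\mathbf R^n$ strictness cannot be dropped, and for $p\ge3$ neither can continuity. We determine exactly which harmonic functions extend (on a non-planar minimal surface, only the affine ones), and show that for $p\ge 3$ the Green function does not.

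**TABLE OF CONTENTS**

1. Introduction.
2. $p$-Plurisubharmonic Functions.
3. Extension from Affine Subspaces.
4. The General Extension Theorem.
5. Extension of Harmonic Functions.
6. Poles Which Do Not Extend.

## 1. Introduction

The Restriction Theorem of Harvey and Lawson [HL$_1$] says that subsolutions on a manifold $Z$ satisfy a restricted subequation on suitable submanifolds $X\subset Z$. It leaves open whether restrictions obey any further constraint. This is the extension question, raised in Appendix C of [HL$_1$]. It is answered there for $C^2$-functions on totally free and on strictly convex submanifolds, where every such function extends. We take up the opposite case, in which restriction does impose an equation.

Fix an integer $p\ge2$ and a riemannian manifold $Z$. An upper semi-continuous function $U$ is **$p$-plurisubharmonic** ($p$-psh) if, in the viscosity sense,
$$\operatorname{tr}_W\operatorname{Hess}U\ \ge\ 0\qquad\text{for all tangent $p$-planes } W.$$
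In dimension $p$ this means subharmonic. Call a submanifold $X\subset Z$ **admissible** if it is minimal of dimension $p$, or totally geodesic of dimension greater than $p$. These are the $\mathbf G$-flat submanifolds of [HL$_1$] when $\mathbf G$ is the full Grassmann bundle. By [HL$_1$, Theorem 6.6], $p$-psh functions on $Z$ restrict to $p$-psh functions on $X$.

**Problem.** Which $p$-psh functions on an admissible submanifold are, locally, restrictions of $p$-psh functions on $Z$?

The problem is non-trivial even for a plane. The harmonic function $x_1^2-x_2^2$ on $\mathbf R^2$, pulled back to $\mathbf R^3$, is not 2-psh. In general the extension must be convex enough in the normal directions to offset the negative eigenvalues of $D^2u$, and for non-smooth $u$ these are unbounded. Our first result is that a single linear operator supplies this convexity.

**THEOREM 3.1.** *Let $p\le m<n$. Every $p$-psh function $u$ on an open subset of $\mathbf R^m$ is locally the restriction of a $p$-psh function on an open subset of $\mathbf R^n$. If $u$ is defined on all of $\mathbf R^m$ and the integral converges absolutely, then*
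$$U(x,y)\ =\ c\int_{\mathbf R^m}\frac{u(x+|y|\zeta)}{(1+|\zeta|^2)^{\,m+1-p/2}}\,d\zeta$$
*is a $p$-psh extension to $\mathbf R^m\times\mathbf R^{n-m}$. Here $c$ normalizes the kernel to have mass one.*

The proof rests on an identity (Lemma 3.2). It expresses each $p$-plane trace of $D^2U$ as a positive average of $p$-plane traces of $D^2u$.

In Section 4 we pass to manifolds.

**THEOREM 4.1. (The Extension Theorem).** *Let $X$ be an admissible submanifold of a riemannian manifold $Z$. Every continuous, strictly $p$-psh function on $X$ is the restriction of a continuous, strictly $p$-psh function on a neighborhood of $X$.*

A $p$-psh function is $\mathbf G$-psh for every family $\mathbf G$ of $p$-planes. So the theorem gives extension from all minimal $\mathbf G$-submanifolds, including the special Lagrangian, associative, coassociative and Cayley ones.

Curvature creates obstructions which the restricted subequation does not detect. Let $A$ be the second fundamental form of a minimal $p$-dimensional submanifold $X\subset\mathbf R^n$.

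**THEOREM 5.2.** *For a harmonic function $u$ on $X$ the following are locally equivalent.*

1. *$u$ has an upper semi-continuous $p$-psh extension.*
2. *There is a smooth map $Y:X\to\mathbf R^n$ with tangential part $\nabla u$, such that $S=dY$ maps $TX$ to itself and $\langle S,A_\nu\rangle=0$ for all normal vectors $\nu$.*
3. *$u$ has a smooth $p$-psh extension.*

Condition (2) is overdetermined. It implies that a 2-psh function which is harmonic on a connected non-planar minimal surface is affine on that surface (Corollary 5.3). It also yields the following.

**Corollary 5.4.** *Restriction to an admissible submanifold $X\subset\mathbf R^n$ is surjective on germs of $p$-psh functions if and only if $A\equiv0$.*

For functions with poles even strictness does not help.

**THEOREM 6.1.** *Suppose $p\ge3$ and $A(x_0)\ne0$. Let $u$ be subharmonic on $X$ with $\Delta u=c\,\delta_{x_0}+f$, where $c>0$ and $f$ is bounded. Then $u$ has no $p$-psh extension to any neighborhood of $x_0$.*

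**Note 1.1. (The Complex Case).** For plurisubharmonic functions on complex subvarieties, the analogue of Theorem 4.1 is due to Richberg [R], whose patching argument we use. Singular functions were extended by Sadullaev [Sa], Colţoiu [Co], Coman, Guedj and Zeriahi [CGZ], and Collins and Tosatti [CT]. That theory relies on holomorphic local retractions and on the pluripolarity of subvarieties. Neither tool has a counterpart here. Theorem 5.2 is a relative of the theorem of Bedford and Kalka [BK] that the complex gradient of a smooth Monge–Ampère solution is holomorphic along the leaves. In our case no regularity is assumed.

**Note 1.2. (Other Sources).** The class of $p$-psh functions goes back to Wu [W] and is developed in [HL$_2$]. The kernel in Theorem 3.1 is the Poisson kernel of Caffarelli and Silvestre [CS], taken with order $m+2-p$. As far as we know, its effect on $p$-plurisubharmonicity has not been observed before. The density used in Section 6 comes from [HL$_3$].

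**Note 1.3. (Scope).** We do not treat arbitrary subequations. The negative results concern $p$-psh extensions in $\mathbf R^n$ and make no claim about the larger classes of $\mathbf G$-psh functions. For $p=2$ we do not decide whether strictly subharmonic functions with logarithmic poles extend (see Remark 4.3).

## 2. $p$-Plurisubharmonic Functions

Manifolds are smooth and submanifolds are embedded. Near a submanifold $X$, we write $\pi$ for the nearest point projection and $d$ for the distance to $X$. Orthogonal projection onto a plane $W$ is denoted $\Pi_W$.

**Definition 2.1.** A $C^2$-function $\varphi$ is a *test function* for $U$ at $z$ if $U-\varphi$ has a finite local maximum at $z$. An upper semi-continuous $U$ is *$\delta$-strict* if $\operatorname{tr}_W\operatorname{Hess}_z\varphi\ge\delta$ for all such $z,\varphi$ and all $p$-planes $W$. It is *$p$-psh* if it is $0$-strict, and *strictly $p$-psh* if it is locally $\delta$-strict for some $\delta>0$.

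We use the following results from [HL$_1$].

**(A)** The $\delta$-strict functions are closed under finite maxima, decreasing limits and uniform limits (Theorem 2.3 there).

**(B)** A function on an open subset of $\mathbf R^n$ is $p$-psh if and only if it is subharmonic on every affine $p$-plane (Theorem 3.2 there). In particular, mollification preserves the class. Every $p$-psh function is subharmonic.

**(C)** If a constant coefficient subequation on $\mathbf R^k\times\mathbf R^l$ involves only derivatives along $\mathbf R^k$, then its subsolutions restrict to subsolutions on each slice $\mathbf R^k\times\{y\}$ (Theorem 5.8 there).

**Lemma 2.2.** *Let $T$ be a smooth symmetric tensor with compact support in a coordinate chart. Suppose that at each point $T=\tau\Pi_W$ for some $\tau\ge0$ and some $p$-plane $W$. If $u$ is continuous and $\delta$-strict, then*
$$\int u\ \operatorname{div}\operatorname{div}T\ \ge\ \delta\int\tau .$$
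*In euclidean space, with $\delta=0$, this holds for all locally integrable $p$-psh $u$.*

**Proof.** The function $u$ is a viscosity subsolution of $\langle T,\operatorname{Hess}u\rangle\ge\delta\tau$. By Ishii's theorem [I], a continuous viscosity subsolution of a linear degenerate elliptic equation with smooth coefficients is a distributional subsolution. Test against a function equal to 1 near the support of $T$. For the last statement, mollify $u$. ∎

**Lemma 2.3.** *Let $B$ be a symmetric matrix of size $m+1>p$ with eigenvalues $\lambda_1\le\dots\le\lambda_{m+1}$. Set $q=m+1-p$ and $\sigma=\lambda_1+\dots+\lambda_p$. If $\sigma\ge0$ and $q\mu\ge\operatorname{tr}B-\sigma$, then $\mu\ge0$, and for every $k$ the $p$ smallest eigenvalues of $B\oplus\mu I_k$ have sum $\sigma$.*

**Proof.** We have $q\mu\ge\lambda_{p+1}+\dots+\lambda_{m+1}\ge q\lambda_p\ge0$. ∎

The lemma will be applied to functions $V(x,|y|)$. For $y\neq0$ the second derivative of such a function is $D^2V\oplus(V_t/t)I$, evaluated at $t=|y|$.

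## 3. Extension from Affine Subspaces

Fix $m\ge p$, and set $q=m+1-p$ and $a=q+1\ge2$. Define
$$P(\zeta)=c\,(1+|\zeta|^2)^{-(m+a)/2},\qquad P_t(\xi)=t^{-m}P(\xi/t)=\frac{c\,t^a}{(t^2+|\xi|^2)^{(m+a)/2}},$$
with $\int P=1$. For $t>0$ put
$$\mathcal Ef(x,t)\ =\ \int f(\xi)P_t(\xi-x)\,d\xi\ =\ \int f(x+t\zeta)P(\zeta)\,d\zeta .$$
Direct differentiation shows that the kernel, and hence $V=\mathcal Ef$, satisfies
$$\Delta_xV+V_{tt}\ =\ q\,V_t/t.\tag{3.1}$$

**THEOREM 3.1.** *Let $p\le m<n$.*

(a) *If $u$ is $p$-psh on $\mathbf R^m$ and $\int|u|P<\infty$, then $U(x,y)=\mathcal Eu(x,|y|)$, with $U(x,0)=u(x)$, is $p$-psh on $\mathbf R^n$.*

(b) *Every $p$-psh function on an open subset of $\mathbf R^m$ has a $p$-psh extension to a neighborhood in $\mathbf R^n$ of any given point.*

### The Basic Identity

Every $p$-plane in $\mathbf R^m\times\mathbf R$ has the form
$$W=W'\oplus\mathbf R(e+s\,\partial_t),$$
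where $W'\subset\mathbf R^m$ is a $(p-1)$-plane, $e\in\mathbf R^m$ is orthogonal to $W'$, and $|e|^2+s^2=1$. Write $\zeta=\zeta'+\zeta''$ with $\zeta'\in W'$ and $\zeta''\perp W'$. Thus $\zeta''$ ranges over a space of dimension $q$. Given $(x,t)$, define
$$v=e+s\zeta'',\qquad T(\xi)=P_t(\xi-x)\,\bigl(|v|^2\,\Pi_{W'}+v\otimes v\bigr),\qquad\text{where }\ \xi=x+t\zeta .\tag{3.2}$$
Since $v\perp W'$, the tensor $T$ is $|v|^2P_t$ times the projection onto the $p$-plane $W'\oplus\mathbf Rv$. With $R^2=t^2+|\xi-x|^2$ we have
$$|D^j_\xi T|\ \le\ C\,R^{-j}P_t(\xi-x)\,\bigl(|e|^2+s^2R^2/t^2\bigr),\qquad j=0,1,2.\tag{3.3}$$

**Lemma 3.2.** *For $f\in C_c^\infty(\mathbf R^m)$,*
$$\operatorname{tr}_WD^2\mathcal Ef(x,t)\ =\ \int\langle T,D^2f\rangle\,d\xi .$$
*Equivalently, $\operatorname{tr}_WD^2_{(x,t)}P_t(\xi-x)=\operatorname{div}\operatorname{div}T(\xi)$.*

**Proof.** By translation and scaling we may take $x=0$ and $t=1$. Let $\Delta'$ be the Laplacian along $W'$. Since $e+s\zeta=v+s\zeta'$, the left side is
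$$\int\bigl[\Delta'f+D^2f(v+s\zeta',v+s\zeta')\bigr]P,$$
while the right side is $\int\bigl[|v|^2\Delta'f+D^2f(v,v)\bigr]P$. Their difference is
$$\int\bigl[(1-|v|^2)\Delta'f+2s\,D^2f(v,\zeta')+s^2D^2f(\zeta',\zeta')\bigr]P.\tag{3.4}$$
Set $Q=(1+|\zeta|^2)P/(2q+p-2)$. Since $2q+p-2=m+a-2$, we have $\nabla Q=-\zeta P$. The vector field $v$ is independent of $\zeta'$ and has divergence $sq$. Integrating by parts twice gives
$$\int D^2f(v,\zeta')P=\int Q\ v\cdot\nabla\Delta'f=\int\Delta'f\,\bigl[(v\cdot\zeta'')P-sqQ\bigr],$$
$$\int D^2f(\zeta',\zeta')P=\int Q\,\bigl(\Delta'f+\zeta'\cdot\nabla\Delta'f\bigr)=\int\Delta'f\,\bigl[|\zeta'|^2P-(p-2)Q\bigr].$$
So (3.4) is the integral of $\Delta'f$ against
$$\bigl(1-|v|^2+2s\,v\cdot\zeta''+s^2|\zeta'|^2\bigr)P-s^2(2q+p-2)Q .$$
Now $|v|^2-2s\,v\cdot\zeta''=|e|^2-s^2|\zeta''|^2$. The coefficient of $P$ is therefore $s^2(1+|\zeta|^2)$, and the whole expression vanishes. ∎

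### Proof of Theorem 3.1

*Step 1. Positivity for $t>0$ in case (a).* Let $V=\mathcal Eu$. Take cutoff functions $\chi_j(\xi)=\chi_1(\xi/j)\geq 0$ with $\chi_1=1$ near 0. By Lemma 3.2, (3.3), dominated convergence and Lemma 2.2,
$$\operatorname{tr}_WD^2V=\int u\operatorname{div}\operatorname{div}T=\lim_j\int u\operatorname{div}\operatorname{div}(\chi_jT)\ \ge\ 0 .$$

*Step 2. Positivity for $t>0$ in case (b).* We may assume that $u$ is defined and integrable on the ball $B_4$, since the case $u\equiv-\infty$ is trivial. Choose $\chi\in C_c^\infty(B_3)$ with $\chi\ge0$ and $\chi=1$ on $B_2$. Choose a smooth convex function $g$ with bounded gradient, such that $g=0$ on $B_2$ and $D^2g>0$ outside $\overline B_2$. Set
$$V=\mathcal E(\chi u+\Lambda g).$$
Let $|x|<1$ and $0<t<1$. By Lemma 2.2 and (3.3),
$$\int\chi u\operatorname{div}\operatorname{div}T\ \ge\ -\int u\,\bigl(2\langle\nabla\chi,\operatorname{div}T\rangle+\langle D^2\chi,T\rangle\bigr)\ \ge\ -C\,t^a\bigl(|e|^2+s^2/t^2\bigr).$$
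The cutoff argument of Step 1, applied to $g$, gives
$$\int g\operatorname{div}\operatorname{div}T\ \ge\ c_1t^a\int_{B_4\setminus B_3}\Bigl|e+\frac st(\xi-x)''\Bigr|^2d\xi\ \ge\ c_2\,t^a\bigl(|e|^2+s^2/t^2\bigr).$$
The constants do not depend on $x$, $t$ or $W$. So for large $\Lambda$ the function $V$ is $p$-psh on $B_1\times(0,1)$.

*Step 3. Passage to $\mathbf R^n$.* In both cases (3.1) and Lemma 2.3 show that $V_t\ge0$. They also show that $V(x,|y|)$ is $p$-psh where $y\ne0$, for $y$ in a euclidean space of any dimension. Take this dimension to be $n-m+1$ and fix the last coordinate equal to $\epsilon>0$. It follows that
$$U_\epsilon(x,y)=V\bigl(x,\sqrt{|y|^2+\epsilon^2}\,\bigr),\qquad y\in\mathbf R^{n-m},$$
is smooth and $p$-psh. These functions decrease as $\epsilon\downarrow0$, so their limit $U$ is $p$-psh by (A). The kernel is radial, and the spherical means of the subharmonic function $u$ about $x$ tend to $u(x)$. Hence $U(x,0)=\lim_{t\to0}V(x,t)=u(x)$. ∎

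## 4. The General Extension Theorem

**THEOREM 4.1. (The Extension Theorem).** *Let $X\subset Z$ be admissible. Every continuous, strictly $p$-psh function $u$ on $X$ extends to a continuous, strictly $p$-psh function on a neighborhood of $X$.*

**Corollary 4.2.** *Let $\mathbf G\subset G(p,TZ)$ be closed, and let $X$ be a minimal $\mathbf G$-submanifold, for example a calibrated submanifold. Every continuous, strictly subharmonic function on $X$ extends to a strictly $\mathbf G$-psh function on a neighborhood of $X$.*

### Reduction to a Local Statement

Suppose local extensions exist. Choose a locally finite cover of $X$ by relatively compact open sets $D_\alpha$, with extensions $U_\alpha$ defined near $\overline D_\alpha$. Choose smooth functions $\chi_\alpha\le0$ on $X$, equal to $-1$ near $\partial D_\alpha$, such that the sets $D_\alpha\cap\{\chi_\alpha=0\}$ cover $X$. For small $\epsilon_\alpha>0$ each $U_\alpha+\epsilon_\alpha\chi_\alpha\circ\pi$ is still strict near $\overline D_\alpha$. Put
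$$U(z)=\max\{U_\alpha(z)+\epsilon_\alpha\chi_\alpha(\pi z):\ \pi z\in D_\alpha\}.$$
Then $U=u$ on $X$. By continuity, near a point $x\in X$ the indices with $x\in\partial D_\alpha$ do not contribute to the maximum. So near $X$ the function $U$ is locally a finite maximum of continuous strictly $p$-psh functions.

It remains to extend $u$ near a point $x_0$, where we assume it is $\delta$-strict with $\delta>0$. Let $D_r\subset X$ be the geodesic ball of radius $r$ about $x_0$.

### Totally Geodesic Submanifolds of Dimension $m>p$

Assume $u(x_0)=0$, and put $\omega=\sup_{D_{3r}}|u|$. Then $\omega\to0$ as $r\to0$. Choose $\chi\in C_c^\infty(D_{3r})$ with $0\le\chi\le1$ and $\chi=1$ on $D_{2r}$. With $\rho$ the distance in $X$, define
$$V(x,t)=\int_X\chi u(\xi)\ \frac{c\,t^a}{(t^2+\rho(x,\xi)^2)^{(m+a)/2}}\ d\mathrm{vol}(\xi),\qquad x\in D_r,\ t>0 .$$
Then $V\to u$ uniformly as $t\to0$. Below, the constants in $O(\cdot)$ are independent of $r$. The terms $o(1)$ tend to zero as $t\to0$ for fixed $r$, uniformly in $x$ and $W$.

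Use normal coordinates centered at $x$. In them $\rho(x',\xi)^2=|x'-\xi|^2+O(|x'|^2|\xi|^2)$. So at $x'=0$ the 2-jet of the kernel in $(x',t)$ differs from the euclidean one only in the $x'x'$-block, and there by $O(P_t(\xi))$. For the product metric on $X\times\mathbf R$, Lemma 3.2 and (3.1) now give
$$\operatorname{tr}_W\operatorname{Hess}V=\int\chi u\ \partial_i\partial_jT_{ij}\ d\mathrm{vol}+O(\omega),\tag{4.1}$$
$$\operatorname{tr}\operatorname{Hess}V=qV_t/t+O(\omega).\tag{4.2}$$
Differentiating the kernel also gives
$$|\nabla V|=O(\omega/t),\qquad|\operatorname{Hess}V|=O(\omega/t^2).\tag{4.3}$$

Let $F_i=\partial_i+O(|\xi|^2)$ be the orthonormal frame which is parallel along rays from $x$. Set $\widehat T=\sum T_{ij}F_i\otimes F_j$. This tensor is $|v|^2P_t$ times the orthogonal projection onto a $p$-plane. By (3.3),
$$|\operatorname{div}\operatorname{div}\widehat T-\partial_i\partial_jT_{ij}|\ \le\ C\bigl(|\xi|^2|D^2T|+|\xi||DT|+|T|\bigr)\ \le\ C\,P_t(\xi)\bigl(1+|\xi|^2/t^2\bigr).$$
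Since $m>p$ we have $a>2$, so $\int|\zeta|^2P<\infty$ and the right side has bounded integral. Moving $\chi$ inside the double divergence produces an error bounded by $C(r)t^{a-2}=o(1)$. Thus (4.1) and Lemma 2.2 yield
$$\operatorname{tr}_W\operatorname{Hess}V\ \ge\ \delta\int\chi|v|^2P_t\,d\mathrm{vol}-O(\omega)-o(1)\ \ge\ c_0\delta-O(\omega)-o(1),$$
where $c_0=\min\{1,\int\zeta_1^2P\}$. For $r$ small, and then $t$ small, $V$ is therefore $(c_0\delta/2)$-strict. By (4.2) we may also assume that Lemma 2.3 applies with $\mu=V_t/t$.

Now consider $U(z)=V(\pi z,d(z))$ at a point $z\notin X$. Take Fermi coordinates $(x',y)$ centered at $\pi z$, with the normal frame parallel along rays. Because $X$ is totally geodesic, all first derivatives of the metric vanish at the origin. At $z=(0,y)$ the metric is therefore euclidean up to $O(d^2)$, and the Christoffel symbols are $O(d)$. By (4.3), the eigenvalues of $\operatorname{Hess}U$ differ by $O(\omega)$ from those of $\operatorname{Hess}V\oplus(V_t/t)I$. Hence, for small $r$, $U$ is $(c_0\delta/4)$-strict off $X$ in a neighborhood of $x_0$.

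Apply the last paragraph to $X\times\{0\}\subset Z\times\mathbf R$, and restrict to the slices $Z\times\{\epsilon\}$. The smooth functions $V(\pi z,\sqrt{d^2+\epsilon^2})$ are then $(c_0\delta/4)$-strict on a fixed neighborhood of $x_0$. They converge uniformly to a continuous extension of $u$, which is strict by (A).

### Minimal Submanifolds of Dimension $p$

Here the second fundamental form would cause errors of first order in the preceding argument. We use ambient Riesz potentials instead.

For $\xi\in X$ near $x_0$, let $\rho=\operatorname{dist}_Z(\cdot,\xi)$ and $k_\xi=k(\rho)$, where $k'(\rho)=\rho^{1-p}e^{K\rho^2}$. Since $\operatorname{Hess}(\rho^2/2)=I+O(\rho^2)$,
$$\operatorname{tr}_W\operatorname{Hess}k_\xi=\rho^{-p}e^{K\rho^2}\Bigl[(p-2K\rho^2)\,|\Pi_{W^\perp}\nabla\rho|^2+2K\rho^2+O(\rho^2)\Bigr],\tag{4.4}$$
with the $O$-term independent of $K$. Fix $K$ large, and work in a small neighborhood of $x_0$. Then (4.4) is non-negative.

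Along $X$ the normal component of $\nabla\rho$ is $O(\rho)$. Since $X$ is minimal, (4.4) gives
$$c_p^{-1}\Delta_Xk_\xi=\delta_\xi+E(\cdot,\xi),\qquad 0\le E\le C\rho^{2-p},\qquad c_p=|S^{p-1}|.\tag{4.5}$$

Let $\mu=\Delta u\ge\delta\,\mathrm{vol}$ be the Riesz measure of $u$. We claim that, uniformly for $x\in X$ near $x_0$,
$$\int_{\{\xi\,:\,\rho(x,\xi)<\epsilon\}}|k_\xi(x)|\,d\mu(\xi)\ \to\ 0\qquad\text{as }\epsilon\to0.\tag{4.6}$$
Let $G$ be the Green function of a small ball in $X$. Since $u$ is continuous, so is $\int G\,d\mu$. By Dini's theorem the continuous functions $\int\min(G,M)\,d\mu$ increase to it locally uniformly as $M\to\infty$. Now $G\le2(G-M)$ where $G\ge2M$, and $G$ is comparable to $|k|$ near the diagonal. This proves (4.6).

Put $\mu_0=(\mu-\delta\,\mathrm{vol})|_{D_r}$. For a measure $\sigma$ on $D_r$ write $E\sigma=\int E(\cdot,\xi)\,d\sigma(\xi)$. By (4.5) and (4.6), for small $r$ we have $0\le E\mu_0\le\delta/8$ on $D_r$, and $E$ has norm at most $1/4$ on $L^\infty(D_r)$. So the equation
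$$f+Ef=\delta/2-E\mu_0$$
has a solution with $\|f\|_\infty\le2\delta/3$. It satisfies $f\ge3\delta/8-\delta/6>0$. Define
$$\sigma=\mu_0+f\,\mathrm{vol}\ \ge0,\qquad U_1=c_p^{-1}\int k_\xi\,d\sigma(\xi).$$

Let $\phi_M$ be smooth, convex and non-decreasing, constant near $-\infty$, and equal to the identity on $[-M,\infty)$. The functions $c_p^{-1}\int\phi_M(k_\xi)\,d\sigma$ are smooth and $p$-psh. They converge uniformly to $U_1$ near $x_0$, by (4.6) and the inequality $\rho(\pi z,\xi)\le2\rho(z,\xi)$. So $U_1$ is continuous and $p$-psh.

On $D_r$ we have $\Delta_XU_1=\sigma+E\sigma=\mu-\delta/2$. Therefore $h=u-U_1|_X$ satisfies $\Delta h=\delta/2$, and $h$ is smooth. At $x_0$,
$$\operatorname{tr}_W\operatorname{Hess}(h\circ\pi+\Lambda d^2)=\operatorname{tr}_W\operatorname{Hess}(h\circ\pi)+2\Lambda\langle\Pi_W,\Pi_{NX}\rangle .$$
The first term equals $\delta/2$ when $W=T_{x_0}X$, and the second is positive for every other $W$. By compactness the sum is positive for all $W$ once $\Lambda$ is large. Thus $U_1+h\circ\pi+\Lambda d^2$ is the desired local extension. This completes the proof of Theorem 4.1. ∎

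**Remark 4.3.** For $p=2$ the kernel $E$ is bounded. The last construction then needs only $\mu(\{x_0\})=0$, with decreasing limits in place of uniform ones. So a strictly subharmonic function on a minimal surface, continuous or not, extends locally near each point which is not an atom of its Riesz measure.

## 5. Extension of Harmonic Functions

From now on $Z=\mathbf R^n$. We begin with a barrier estimate, which does not require minimality.

**Lemma 5.1.** *Let $\Sigma$ be a $p$-dimensional submanifold and $B$ the closed ball of radius $R$ about $x_1\in\Sigma$. Assume that $\pi$ is defined and smooth on $B$, and that $|A|\le1/(2R)$ on $\pi(B)$. Let $U$ be $p$-psh and $\varphi$ smooth near $B$, and let $\beta>0$. Suppose that:*

(i) *$U\le\varphi+\beta$ on $B$, and $U\le\varphi+\beta|z-x_1|^2/R^2$ on $\Sigma\cap B$;*

(ii) *for each $z\in B\setminus\Sigma$ there is a $(p-1)$-plane $W'\subset T_{\pi z}\Sigma$ such that $\operatorname{tr}_WD^2_z\varphi\le\beta/R^2$ for $W=W'\oplus\mathbf R\nabla d$.*

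*Then $U\le\varphi+\beta\bigl(|z-x_1|^2/R^2+4p\,d/R\bigr)$ on $B$.*

**Proof.** Rescale so that $R=1$, and let $\eta=1/(2p)$. Where $d\ge\eta$ the claim follows from (i). On $\Omega=\{0<d<\eta\}\cap\operatorname{Int}B$ consider
$$\Psi=\varphi+\beta\bigl(|z-x_1|^2+2d/\eta-d^2/\eta^2\bigr).$$
By (i), $U\le\Psi$ on $\partial\Omega$. The eigenvalues of $D^2d$ on $T_{\pi z}\Sigma$ have modulus at most 1. So for the plane in (ii),
$$\operatorname{tr}_WD^2\Psi\le\beta\bigl(1+2p+2(p-1)/\eta-2/\eta^2\bigr)<0 .$$
Hence $U-\Psi$ has no finite local maximum in $\Omega$, and $U\le\Psi$ there. ∎

Let $X\subset\mathbf R^n$ be minimal of dimension $p$. Our sign convention is $D_e\nu=-A_\nu e+\nabla_e\nu$. Define $\mathcal A\ge0$ on the normal bundle by $\langle\mathcal A\nu,\nu'\rangle=\langle A_\nu,A_{\nu'}\rangle$.

Under a normal variation $\nu$, the first variation of the mean curvature vector is $J\nu=\Delta^\perp\nu+\mathcal A\nu$ (see [Si]). That of the metric is $-2A_\nu$. By the Codazzi equation and minimality, the first variation of the Laplacian is then
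$$\dot\Delta_\nu u=2\langle A_\nu,\operatorname{Hess}u\rangle+2\sum_i\langle A(e_i,\nabla u),\nabla_{e_i}\nu\rangle ,\tag{5.1}$$
where $e_1,\dots,e_p$ is an orthonormal tangent frame.

**THEOREM 5.2.** *For a germ of a harmonic function $u$ at $x_0\in X$ the following are equivalent.*

1. *$u$ has a $p$-psh extension.*
2. *There is a smooth germ $Y:X\to\mathbf R^n$ with tangential part $\nabla u$, such that $S=dY$ maps $TX$ to itself and $\langle S,A_\nu\rangle=0$ for all normal $\nu$.*
3. *$u$ has a smooth $p$-psh extension.*

Write $Y=\nabla u+b$ with $b$ normal. Then $dY$ is tangential exactly when
$$\nabla_eb=-A(e,\nabla u)\quad\text{for all }e,\tag{5.2}$$
and in that case $S=\operatorname{Hess}u-A_b$ is symmetric and trace-free. Clearly (3) implies (1).

**Proof that (2) ⇒ (3).** For $y$ normal at $x$ set $U_0(x+y)=u(x)+\langle b(x),y\rangle$. Then $\nabla U_0=Y$ along $X$. So on $X$ the tangential block of $D^2U_0$ is $S$ and the mixed block vanishes. Differentiate the identity $D^2U_0(e_i,\nu)=0$ along $e_i$ and sum over $i$. By minimality this gives
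$$\sum_iD^3U_0(e_i,e_i,\nu)=\langle S,A_\nu\rangle=0 .$$
Hence at nearby points $z$ the trace of $D^2U_0$ on $T_{\pi z}X$ is $O(d^2)$, and the mixed block is $O(d)$.

For a $p$-plane $W$ put $\vartheta^2=\langle\Pi_W,\Pi_{N_{\pi z}X}\rangle$. The diagonal blocks of $\Pi_W-\Pi_{T_{\pi z}X}$ are $O(\vartheta^2)$, and the mixed block is $O(\vartheta)$. It follows that
$$\operatorname{tr}_WD^2U_0\ge-C(d^2+\vartheta^2).$$
The matrix $D^2(d^2/2)$ is block diagonal, with normal block $I$ and tangential block $-A_y+O(d^2)$. Since $\operatorname{tr}A_y=0$, for small $d$ we get $\operatorname{tr}_WD^2(d^2)\ge\vartheta^2-Cd^2$.

Let $g=1+K|z-x_0|^2$ with $K\ge1$. Where $K|z-x_0|\le1$ we have
$$\operatorname{tr}_WD^2(g\,d^2)\ \ge\ \vartheta^2-2Cd^2-8\vartheta d+2pKd^2\ \ge\ \tfrac12(\vartheta^2+d^2),$$
provided $K$ is large. So $U_0+\Lambda gd^2$ is $p$-psh near $x_0$ for large $\Lambda$. ∎

**Proof that (1) ⇒ (2).** Let $U$ be a $p$-psh extension. We study its normal derivative along $X$.

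*Step 1. The normal derivative.* Apply Lemma 5.1 at points $x$ near $x_0$. Take $R$ fixed and small, $\beta$ large, and $\varphi(z)=u(x)+\langle\nabla u(x),z-x\rangle$. This gives $U(x+y)\le u(x)+C|y|$ for small $y\in N_xX$. On the normal bundle define
$$\psi_\epsilon(x,y)=\frac{U(x+\epsilon y)-u(x)}{\epsilon},\qquad\psi(x,y)=\limsup_{\epsilon\downarrow0,\ (x',y')\to(x,y)}\psi_\epsilon(x',y').$$
Then $\psi$ is upper semi-continuous and positively homogeneous of degree one in $y$. Moreover $\psi\le C|y|$ and $\psi(x,0)=0$.

*Step 2. The linearized inequality.* Let $\varphi$ be a test function for $\psi$ at $(x,y)$. Let $\nu$ be a normal field with $\nu(x)=y$ and $J\nu(x)=0$. Note that $\nabla\nu(x)$ may be prescribed freely. We claim that
$$\Delta(\varphi\circ\nu)(x)+\dot\Delta_\nu u(x)\ \ge\ 0.\tag{5.3}$$

We may assume the maximum of $\psi-\varphi$ is strict. As usual for relaxed limits [CIL, §6], there are $\epsilon_j\to0$ and local maxima $(x_j,y_j)\to(x,y)$ of $\psi_{\epsilon_j}-\varphi$. Then
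$$\Phi_j(x'+y')=u(x')+\epsilon_j\varphi(x',y'/\epsilon_j)$$
is a test function for $U$ at $z_j=x_j+\epsilon_jy_j$, and $\nabla\Phi_j(z_j)$ is bounded.

Choose normal fields $\nu_j\to\nu$ in $C^2$ with $\nu_j(x_j)=y_j$ and $J\nu_j(x_j)=0$. Let $X_j$ be the normal graph of $\epsilon_j\nu_j$. Its mean curvature at $z_j$ is $O(\epsilon_j^2)$. Since $\Delta u=0$, at $z_j$ we obtain
$$0\le\operatorname{tr}_{TX_j}D^2\Phi_j=\Delta_{X_j}\bigl(u+\epsilon_j\,\varphi\circ\nu_j\bigr)+O(\epsilon_j^2)=\epsilon_j\bigl[\dot\Delta_\nu u(x)+\Delta(\varphi\circ\nu)(x)+o(1)\bigr].$$
This proves (5.3).

*Step 3. Convexity.* Take $\nabla\nu(x)=\lambda\,\eta\otimes e$, with $\eta$ normal and $e$ a unit tangent vector. The left side of (5.3) is a quadratic polynomial in $\lambda$. Its leading coefficient is the fibre derivative $\partial_\eta^2\varphi$, which must therefore be non-negative. By (C) in a local trivialization, each $\psi(x,\cdot)$ is convex in the viscosity sense, and hence convex [HL$_1$, Example 3.3]. It is finite because $\psi(x,0)=0$. So it is the support function of a non-empty compact convex set $\mathcal B_x\subset N_xX$.

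*Step 4. The sets $\mathcal B_x$ are parallel.* Suppose $y\ne0$. Replace $\varphi$ by the 1-homogeneous extension of its restriction to the sphere bundle of radius $|y|$. This is still a test function, and it has the same horizontal derivatives at $(x,y)$.

Choose $\nu_0$ as in Step 2 with $\nabla\nu_0(x)=0$. Choose a function $\ell$ with $\ell(x)=\Delta\ell(x)=0$ and $\nabla\ell(x)=e$. The field $\nu=(1+\lambda\ell)\nu_0$ is allowed in (5.3), and $\varphi\circ\nu=(1+\lambda\ell)\,\varphi\circ\nu_0$ near $x$. So the left side of (5.3) is affine in $\lambda\in\mathbf R$, and its slope must vanish. With $\hat e$ the horizontal lift of $e$, this says
$$\hat e\varphi+\langle A(e,\nabla u),y\rangle=0.\tag{5.4}$$

Let $e$ now be a non-vanishing vector field. Choose local coordinates on $NX$ in which $\hat e=\partial_1$, and a smooth function $h$ with $\partial_1h=\langle A(e,\nabla u),y\rangle$. By (5.4), every test function for $\psi+h$ has $\partial_1$-derivative zero. By (C) the same holds for the restriction of $\psi+h$ to each flow line, so this restriction is constant.

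Consequently, let $\gamma$ be a regular curve in $X$, let $y(t)$ be parallel along it, and let $b(t)$ solve $\nabla_{\dot\gamma}b=-A(\dot\gamma,\nabla u)$. Then $\psi(\gamma(t),y(t))-\langle b(t),y(t)\rangle$ is constant. In other words, the affine isometry $b(0)\mapsto b(t)$ carries $\mathcal B_{\gamma(0)}$ onto $\mathcal B_{\gamma(t)}$.

Let $b(x)\in\mathcal B_x$ be the center of the smallest ball containing $\mathcal B_x$. This point is preserved by the transport along every curve. Hence $b$ is smooth and satisfies (5.2). Moreover, $\psi_1=\psi-\langle b,y\rangle$ is non-negative and invariant under normal parallel transport.

*Step 5. Orthogonality.* Fix $x$, and trivialize $NX$ by parallel transport along geodesics from $x$. In this trivialization $\psi_1$ depends only on $y$. Also, at the point $x$, the operator $\Delta^\perp$ acts componentwise.

At a dense set of points $y$ the convex function $\psi_1$ has a test function $\phi$. At such points $\nabla\phi(y)$ is a subgradient of $\psi_1$. It is therefore bounded, and $\langle\nabla\phi(y),y\rangle=\psi_1(y)\ge0$.

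Apply (5.3) to $\varphi=\langle b,y\rangle+\phi(y)$, with $\nabla\nu(x)=0$. Here $\Delta^\perp\nu(x)=-\mathcal Ay$. By (5.2) and the Codazzi equation, $\langle\Delta^\perp b,y\rangle=-\langle A_y,\operatorname{Hess}u\rangle$. So (5.3) becomes
$$\langle A_y,\operatorname{Hess}u-A_b\rangle\ \ge\ \langle\nabla\phi(y),\mathcal Ay\rangle .$$
Let $y$ tend to an eigenvector $y_0$ of $\mathcal A$, with eigenvalue $\alpha\ge0$. We get $\langle A_{y_0},S\rangle\ge\alpha\psi_1(y_0)\ge0$. The same holds for $-y_0$, so $\langle A_{y_0},S\rangle=0$. The eigenvectors span $N_xX$, and (2) follows. ∎

**Corollary 5.3.** *Let $X\subset\mathbf R^n$ be a connected, non-planar minimal surface. If $U$ is 2-psh near $X$ and $U|_X$ is harmonic, then $U|_X$ is the restriction of an affine function.*

**Proof.** Work near a point where $A\ne0$, and choose $\nu$ with $A_\nu\neq 0$. The normal part of $d(dY)=0$ says that $S$ commutes with $A_\nu$. Commuting trace-free symmetric $2\times2$ matrices are proportional. Since $S$ is also orthogonal to $A_\nu$, we have $S=0$. So $Y$ is constant and $u=\langle Y,x\rangle+\text{const}$ near the point. By analyticity this holds on all of $X$. ∎

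**Corollary 5.4.** *Restriction to an admissible submanifold $X\subset\mathbf R^n$ is surjective on germs of $p$-psh functions if and only if $A\equiv0$.*

**Proof.** If $A\equiv0$, use Theorem 3.1. Otherwise $\dim X=p$, and some $A_\nu$ has distinct eigenvalues $\kappa_1\ne\kappa_2$ at a point $x_0$. Take analytic normal coordinates at $x_0$ whose first two axes are the corresponding eigendirections. For $j\geq 3$, the Cauchy–Kovalevskaya theorem gives harmonic germs
$$u_j=\operatorname{Re}(x_1+ix_2)^j+O(|x|^{j+1}).$$

Suppose all of them extend. Condition (2) is linear in $(u,Y)$, and $b(x_0)$ lies in a space of finite dimension. So some non-trivial finite combination $u$ of the $u_j$ satisfies (2) with $b(x_0)=0$. Normalize it so that its lowest term is $u_j$. By (5.2), $b=O(|x|^j)$. Therefore
$$\langle S,A_\nu\rangle=j(j-1)(\kappa_1-\kappa_2)\operatorname{Re}(x_1+ix_2)^{j-2}+O(|x|^{j-1}).$$
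This does not vanish identically, contradicting (2). ∎

## 6. Poles Which Do Not Extend

In this section $p\ge3$. We shall use the formula
$$\operatorname{tr}_WD^2\bigl(-|z|^{2-p}\bigr)=p(p-2)\,|z|^{-p-2}\operatorname{dist}(z,W)^2.\tag{6.1}$$

**THEOREM 6.1.** *Let $X\subset\mathbf R^n$ be minimal of dimension $p\ge3$, with $A(x_0)\ne0$. Let $u$ be subharmonic on $X$ with $\Delta u=c\,\delta_{x_0}+f$, where $c>0$ and $f$ is bounded. Then $u$ has no $p$-psh extension near $x_0$.*

Taking $f\equiv1$ gives a strictly subharmonic function which does not extend. The proof uses a growth lemma on the annuli $R_r=\{r/2\le|z|\le2r\}$.

**Lemma 6.2.** *Let $U$ be $p$-psh near 0, and let $v=U+\Theta|z|^{2-p}$ with $\Theta\ge0$. Let $\Sigma$ be any $p$-dimensional submanifold through 0. There are constants $\gamma\in(0,1)$ and $C_0$ with the following property for all small $r$. If*
$$v\le\alpha\ \text{ on }R_r\cap\Sigma,\qquad v\le\alpha+\beta\ \text{ on }R_r,\qquad\beta\ge C_0r^{4-p},$$
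*then $v\le\alpha+\gamma\beta$ on $\{|z|=r\}$.*

**Proof.** Choose $x_1\in\Sigma$ with $|x_1|=r$. Apply Lemma 5.1 with $R=r/2$ and $\varphi=\alpha-\Theta|z|^{2-p}$. To verify (ii), let $x=\pi z$ and take $W'$ to contain the tangential part of the position vector $x$. Then $\operatorname{dist}(z,W)\le|x^\perp|\le Cr^2$. By (6.1), $\operatorname{tr}_WD^2\varphi\le Cr^{2-p}\le\beta/R^2$ if $C_0$ is large. We conclude that $v\le\alpha+\beta/2$ on a ball $B(x_1,c'r)$, with $c'$ depending only on $p$.

Given $z$ with $|z|=r$, choose a linear $p$-plane $L$ containing $z$ and $x_1$. By (B), the function $\alpha+\beta-v$ is superharmonic on the connected annulus $L\cap\operatorname{Int}R_r$. It is non-negative there, and at least $\beta/2$ on $L\cap B(x_1,c'r)$. Comparison with the harmonic measure of that ball shows that it is at least $(1-\gamma)\beta$ at $z$, with $\gamma<1$ depending only on $p$. ∎

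**Proof of Theorem 6.1.** Take $x_0=0$ and normalize $c=(p-2)|S^{p-1}|$. Suppose $U$ is a $p$-psh extension, and set $w=U+|z|^{2-p}$. By (6.1) and minimality, on $X$ we have
$$\Delta w=f-E,\qquad E=p(p-2)\,|x^\perp|^2|x|^{-p-2}.\tag{6.2}$$
Parametrize $X$ by $x=\pi(\xi)$ with $\xi\in T_0X$. Then $E=E_0(\xi)+O(|\xi|^{3-p})$, where
$$E_0(\xi)=\tfrac14\,p(p-2)\,|A(\xi,\xi)|^2\,|\xi|^{-p-2}.$$
The function $E_0$ is non-negative, homogeneous of degree $2-p$, and not identically zero. Near 0, $w|_X$ differs from the Green potential of $E$ by a bounded function. In particular $w|_X=o(|x|^{2-p})$.

*Step 1. The function $w$ is bounded above near 0.* Let $M(r)=\max_{|z|=r}U$. By the three spheres theorem on each linear $p$-plane, $M$ is a convex non-decreasing function of $\tau=-r^{2-p}$ (cf. [HL$_3$]). So $\Theta=\lim_{r\to0}M/\tau$ exists, and $M\le\Theta\tau+C$ for small $r$. Since $U=u$ on $X$, we have $\Theta\le1$.

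Suppose $\Theta<1$, and put $v=U+\Theta|z|^{2-p}$. Then
$$\max_{|z|=r}v=o(r^{2-p}),\tag{6.3}$$
while $v\le-c_1r^{2-p}$ on $R_r\cap X$ for some $c_1>0$. Apply Lemma 6.2 with $\Sigma=X$, $\alpha=-c_1r^{2-p}$ and $\beta=(c_1+\epsilon)r^{2-p}$. For small $\epsilon$ the conclusion contradicts (6.3). Hence $\Theta=1$, and $w\le C$.

*Step 2. The case $p\ge4$.* The Green function of $X$ is comparable to $|x-x'|^{2-p}$ near the diagonal. Also $\int E(x)|x|^{2-p}$ diverges at 0, like $\int_0r^{3-p}\,dr$. By Fatou's lemma, $w(x)\to+\infty$ as $x\to0$ in $X$. This contradicts Step 1.

*Step 3. The case $p=3$.* By (6.2), $w|_X$ belongs to $W^{2,s}$ for all $s<3$. In particular it extends over 0 as a $C^{3/4}$-function. Let $w_0$ be its value at 0, and let $\overline w=\limsup_{z\to0}w(z)$. Then $w_0\le\overline w<\infty$. Lemma 6.2 with $\Sigma=X$ gives $\overline w\le w_0+\gamma(\overline w-w_0)$. So
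$$\overline w=w_0.\tag{6.4}$$

We next compare $w$ on $X$ with $w$ on the tangent plane $L=T_0X$. Let $\xi\in L$ with $|\xi|=r$, and put $x_1=\pi(\xi)$. Then $|\xi-x_1|=O(r^2)$. For any $\epsilon>0$ and $x\in X$, the Hölder estimate gives
$$w(x)\le w(x_1)+\epsilon r+C_\epsilon\,r^{1/3}\,|x-x_1|^2/r^2 .$$
By (6.4) we also have $w\le w(x_1)+o(1)$ on $B(x_1,r/4)$. So Lemma 5.1 applies with $R=r/4$, with $\varphi=w(x_1)+\epsilon r-|z|^{-1}$, and with some $\beta=\beta(r)\to0$. Its hypothesis (ii) is checked as in Lemma 6.2. Evaluating at $\xi$ gives $w(\xi)\le w(x_1)+\epsilon r+C\beta r$. Since $\epsilon$ is arbitrary,
$$w(\xi)\le w(\pi\xi)+o(r)\qquad\text{uniformly for }\xi\in L,\ |\xi|=r.\tag{6.5}$$

In the parameter $\xi$ the metric of $X$ is euclidean up to $O(|\xi|^2)$. By (6.2), the euclidean Laplacian of $\widetilde w=w\circ\pi$ on $L$ is
$$-E_0+O\bigl(1+|\xi|\,|D\widetilde w|+|\xi|^2|D^2\widetilde w|\bigr).$$
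As $\widetilde w\in W^{2,2}$, the integral of this over $\{|\xi|<r\}$ is $-c_2r^2+o(r^2)$ with $c_2>0$. So the mean of $\widetilde w$ over $\{|\xi|=r\}$ is $w_0-c_2r/|S^2|+o(r)$. By (6.5), the mean of $w$ itself over small spheres in $L$ is strictly less than $w_0$.

On $L\setminus\{0\}$ the function $w$ is subharmonic and bounded above, so it extends subharmonically over 0. The mean value inequality gives
$$\limsup_{\xi\to0,\ \xi\in L}w(\xi)<\alpha<w_0$$
for some $\alpha$. Lemma 6.2, now with $\Sigma=L$, yields $\overline w\le\alpha+\gamma(w_0-\alpha)<w_0$. This contradicts (6.4). ∎

## References

[BK] E. Bedford and M. Kalka, *Foliations and complex Monge–Ampère equations*, Comm. Pure Appl. Math. **30** (1977), 543–571.

[CS] L. Caffarelli and L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations **32** (2007), 1245–1260.

[CT] T. C. Collins and V. Tosatti, *An extension theorem for Kähler currents with analytic singularities*, Ann. Fac. Sci. Toulouse Math. **23** (2014). ArXiv:1311.4485.

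[Co] M. Colţoiu, *Traces of Runge domains on analytic subsets*, Math. Ann. **290** (1991), 545–548.

[CGZ] D. Coman, V. Guedj and A. Zeriahi, *Extension of plurisubharmonic functions with growth control*, J. Reine Angew. Math. **676** (2013). ArXiv:1007.0262.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

[HL$_1$] F. R. Harvey and H. B. Lawson, Jr., *The restriction theorem for fully nonlinear subequations*, Ann. Inst. Fourier **64** (2014). ArXiv:1101.4850.

[HL$_2$] F. R. Harvey and H. B. Lawson, Jr., *p-convexity, p-plurisubharmonicity and the Levi problem*, Indiana Univ. Math. J. **62** (2013). ArXiv:1111.3895.

[HL$_3$] F. R. Harvey and H. B. Lawson, Jr., *Tangents to subsolutions: existence and uniqueness, I*, Ann. Fac. Sci. Toulouse Math. **27** (2018). ArXiv:1408.5797.

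[I] H. Ishii, *On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions*, Funkcial. Ekvac. **38** (1995), 101–120.

[R] R. Richberg, *Stetige streng pseudokonvexe Funktionen*, Math. Ann. **175** (1968), 257–286.

[Sa] A. Sadullaev, *Extension of plurisubharmonic functions from a submanifold*, Dokl. Akad. Nauk UzSSR (1982), no. 5, 3–4.

[Si] J. Simons, *Minimal varieties in riemannian manifolds*, Ann. of Math. **88** (1968), 62–105.

[W] H. Wu, *Manifolds of partially positive curvature*, Indiana Univ. Math. J. **36** (1987), 525–548.
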